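\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The fractional porous medium equation on singular spaces]
{The fractional porous medium equation on arbitrary singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-A$ generate a sub-Markovian semigroup, let $\sigma\in(0,1)$ and let $m>0$. We prove regularity estimates in the supremum norm for $u'+A^{\sigma}u^{m}=0$ whose constants depend neither on $A$ nor on the underlying space. Every bounded datum has a unique global solution, with a universal modulus of continuity in time. Nonnegative solutions are H\"older continuous in time, with an exponent depending only on $m$ and $\sigma$. For conservative semigroups, solutions bounded away from zero are classical and analytic in time. Continuity in space is inherited from the resolvent of $A$. No Sobolev or Poincar\'e inequality, volume condition, kernel bound or symmetry is assumed. The results therefore apply to manifolds with singularities of any kind, and they are dimension-free in $\mathbb{R}^{n}$. For $\sigma=1$ the estimates fail already on the hyperbolic plane.
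\end{abstract}
\maketitle

\section{Introduction}

Let $X_{0}$ be the real space $L^{\infty}(X,\mu)$ over a measure space, or the space of bounded continuous functions on a topological space $X$, with norm $\|\cdot\|$. We call a closed, not necessarily densely defined, linear operator $A:\mathcal{D}(A)\rightarrow X_{0}$ {\em Markovian} if
$$
Q_{s}=s(A+s)^{-1}\quad\text{exists and is a positive contraction for each } s>0.
$$
Every Dirichlet form induces such an operator. Examples are the Friedrichs realization of $-\Delta$ on any Riemannian manifold, complete or not, and the Laplacians on graphs, fractals and Wiener space. Non-symmetric and first order operators are also allowed.

By a theorem of Yosida and Kato \cite{Yo}, \cite{Ka}, if $-A$ generates a bounded semigroup and $\sigma\in(0,1)$, then $-A^{\sigma}$ generates a bounded analytic semigroup. This gain of regularity requires no information on $A$. We show that for Markovian operators it survives rough coefficients and degenerate nonlinearities. The linear form of the principle is as follows.

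\begin{theorem}\label{ThLin}
Let $A$ be Markovian, $\sigma\in(0,1)$ and $a\in X_{0}$ with $0<a_{0}\leq a\leq a_{1}$. There are $\theta>\pi/2$ and $C>0$, depending only on $\sigma$ and $a_{1}/a_{0}$, such that in the complexification of $X_{0}$
$$
\|\zeta(aA^{\sigma}+\zeta)^{-1}\|\leq C,\quad \zeta\neq0,\ |\arg(\zeta)|\leq\theta.
$$
\end{theorem}

Our main object is the fractional porous medium equation
\begin{equation}\label{FPME}
u'(t)+A^{\sigma}u^{m}(t)=0,\quad t>0,\qquad u(0)=u_{0},
\end{equation}
where $m>0$ and $u^{m}=|u|^{m-1}u$. By a {\em solution} we mean a bounded function $u\in C((0,\infty);X_{0})$ such that
\begin{equation}\label{integrated}
\int_{0}^{t}u^{m}(s)ds\in\mathcal{D}(A^{\sigma})\quad\text{and}\quad u(t)+A^{\sigma}\int_{0}^{t}u^{m}(s)ds=u_{0},\quad t>0.
\end{equation}
For symmetric Dirichlet forms, Proposition \ref{weak} shows that bounded integrable weak solutions are automatically solutions in this sense.

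\begin{theorem}\label{ThMain}
Let $A$ be Markovian, $\sigma\in(0,1)$, $m>0$ and $u_{0}\in X_{0}$. Then \eqref{FPME} has a unique solution $u$. It satisfies $\|u(t)\|\leq\|u_{0}\|$ and has the following properties.

{\em (i)} There are $C,\gamma>0$, depending only on $m$ and $\sigma$, such that
\begin{equation}\label{logmod}
\|u(t)-u(\tau)\|\leq C\|u_{0}\|\Big(1+\log\frac{t}{t-\tau}\Big)^{-\gamma},\quad 0<\tau<t.
\end{equation}

{\em (ii)} If $u_{0}\geq0$, then $u\geq0$ and
\begin{equation}\label{holder}
\|u(t)-u(\tau)\|\leq C\|u_{0}\|\Big(\frac{t-\tau}{t}\Big)^{\alpha},\quad 0<\tau<t,\qquad \alpha=c_{m}\cos^{2}\Big(\frac{\pi\sigma}{2}\Big),
\end{equation}
where $c_{m}\in(0,\frac12]$ depends only on $m$, and $C$ only on $m$ and $\sigma$.

{\em (iii)} If $A1=0$ and $u_{0}\geq\rho\|u_{0}\|>0$, then $u^{m}:(0,\infty)\rightarrow\mathcal{D}(A^{\sigma})$ is real analytic, the differential equation in \eqref{FPME} holds in $X_{0}$ for every $t>0$, and
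\begin{equation}\label{analytic}
\|\partial_{t}^{k}u(t)\|\leq C^{k}k!\,t^{-k}\|u_{0}\|,\quad t>0,\ k\in\mathbb{N},
\end{equation}
where $C$ depends only on $m$, $\sigma$ and $\rho$.
\end{theorem}

Regularity in space must depend on $A$, as the example $A=0$ shows. However, it is enough to know it for the linear elliptic equation $(A+1)f=g$. In the next statement $X$ is a metric space, $\mu$ has full support, and functions are identified with their continuous representatives.

\begin{corollary}\label{CorSpace}
If $\mathcal{D}(A)$ consists of continuous functions, then every solution of \eqref{FPME} is continuous on $(0,\infty)\times X$. If for some $C_{0},\delta>0$
\begin{equation}\label{elliptic}
|f(x)-f(y)|\leq C_{0}\,\mathrm{dist}(x,y)^{\delta}\|(A+1)f\|,\quad f\in\mathcal{D}(A),\ x,y\in X,
\end{equation}
and $0\leq u_{0}\leq1$, then
$$
|u^{m}(t,x)-u^{m}(t,y)|\leq C(1+t^{-\alpha})\big(C_{0}\,\mathrm{dist}(x,y)^{\delta}\big)^{\alpha\sigma/2},
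$$
where $\alpha$ is as in \eqref{holder} and $C$ depends only on $m$ and $\sigma$.
\end{corollary}

The first hypothesis holds for $-\Delta$ on every Riemannian manifold. Condition \eqref{elliptic} holds on compact stratified spaces, up to the singular set, see \cite{ACM}. On a complete manifold with nonnegative Ricci curvature it holds with $\delta=1$ and $C_{0}=\sqrt{\pi/2}$, because $\|\nabla e^{t\Delta}f\|\leq(2t)^{-1/2}\|f\|$, see \cite[Section 4.7]{BGL}. On such manifolds we thus obtain a H\"older estimate in space and time that is independent of the dimension. To our knowledge this is new even in $\mathbb{R}^{n}$.

Our starting point is the work of Roidos and Shao \cite{RS1} on manifolds with conical singularities. They prove $R$-sectoriality of $a(-\Delta)^{\sigma}+c$ in Mellin-Sobolev spaces for a class of continuous coefficients $a$. From this they obtain short time classical solutions of \eqref{FPME} for strictly positive data in a space of continuous functions, when $\sigma$ exceeds a threshold determined by the cross-section of the cone. In \cite{RS2} they construct global strong solutions in $L^{1}$ for bounded data, and point to cusps, edges and corners as the next cases. Theorem \ref{ThMain} covers all of these at once. It does not identify $\mathcal{D}(A^{\sigma})$ with a concrete function space, which is a linear problem.

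In $\mathbb{R}^{n}$, continuity and H\"older continuity for \eqref{FPME} go back to \cite{AC} and \cite{PQRV}, and classical regularity to \cite{VPQR}. For rough kernels we refer to \cite{PQR1}, \cite{PQR2} and \cite{KLP}, see also \cite{Li}, and for bounded domains to \cite{BFR}, \cite{BFV} and \cite{HJX}. The Euclidean theory rests on Sobolev inequalities or kernel bounds. On noncompact manifolds, existence and smoothing into $L^{\infty}$ are known under curvature assumptions \cite{BBGM}, \cite{CGM}; for general operators with Green function bounds see \cite{BE}. For general Dirichlet forms, well-posedness of weak solutions is established in \cite{Ch}. We know of no earlier continuity theorem in that generality. Closest in spirit are the results of \cite{GL} and \cite{GCL} on one-dimensional conservation laws, where a fractional derivative prevents shocks. After exchanging the two variables, they correspond to the single operator $A=\partial_{x}$.

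The assumption $\sigma<1$ is essential, see Remark \ref{local}. We do not know whether the logarithm in \eqref{logmod} can be replaced by a power for sign-changing solutions. In $\mathbb{R}^{n}$ such solutions are known to be H\"older continuous, with constants depending on $n$.

The proofs rest on one inequality, Lemma \ref{key}: the jump kernel of $A^{\sigma}$ dominates the kernel of $\lambda^{2}(A^{\sigma}+\lambda)^{-1}$, uniformly in $\lambda>0$. Resolvent averages can therefore replace averages over balls. Since no localization in space is available, we localize only in time. Part (i) follows from a De Giorgi iteration in the norm $\sup_{x}\int|\cdot|dt$, with almost harmonic functions in the role of constants. Part (ii) follows by doubling the time variable. The use of long jumps at an extremal point is borrowed from Silvestre \cite{Si}. The touching argument with a small exponent is modelled on \cite{KNV} and \cite{CTV}, and Lemma \ref{lower} is an abstract version of the nonlinear maximum principle of Constantin and Vicol \cite{CV}. Those works use the translations and dilations of Euclidean space.

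Section 2 contains the kernel inequality and the proof of Theorem \ref{ThLin}. In Sections 3, 4 and 5 we prove \eqref{logmod}, \eqref{holder} and \eqref{analytic} for bounded approximations of $A^{\sigma}$. In Section 6 we pass to the limit and prove Theorem \ref{ThMain} and Corollary \ref{CorSpace}.

\section{Markovian operators and their fractional powers}

By the Gelfand representation, $X_{0}=C(K)$ for a compact Hausdorff space $K$. This identification preserves norm, order and composition with continuous functions. We use it from now on, so that extrema are attained.

Let $A$ be Markovian. The closed operator $A^{\sigma}$ is determined by Kato's formula
\begin{equation}\label{kato}
J_{\lambda}:=\lambda(A^{\sigma}+\lambda)^{-1}=\frac{1}{\lambda}\int_{0}^{\infty}k_{\lambda}(s)Q_{s}ds,\quad
k_{\lambda}(s)=\frac{\sin(\pi\sigma)}{\pi}\frac{s^{\sigma-1}}{|1+e^{i\pi\sigma}s^{\sigma}/\lambda|^{2}},
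\end{equation}
for $\lambda>0$; see \cite{Ka}, and \cite[Chapter 5]{MS} for non-dense domains. Since $\int_{0}^{\infty}k_{\lambda}ds=\lambda$, each $J_{\lambda}$ is a positive contraction.

We may assume that $A1=0$. Otherwise, add an isolated point $\infty$ to $K$ and put $\widehat{A}(f,c)=(A(f-c),0)$, where $c$ is the value at $\infty$ and $f-c\in\mathcal{D}(A)$. Then $\widehat{Q}_{s}(f,c)=(Q_{s}f+c(1-Q_{s}1),c)$ is positive and fixes $1$. By \eqref{kato}, the range of $\widehat{A}^{\sigma}$ consists of functions vanishing at $\infty$, and on such functions $\widehat{A}^{\sigma}$ coincides with $A^{\sigma}$. Hence the solutions for $\widehat{A}$ with datum $(u_{0},0)$ are exactly the solutions for $A$, extended by zero. The same applies to the resolvent equation in Theorem \ref{ThLin}, with $a(\infty)=a_{0}$.

\begin{definition}[Jump condition]
For $\kappa\in(0,1]$, let $\mathcal{J}(\kappa)$ be the class of operators $L=\nu(I-P)$ on $C(K)$, with $\nu>0$, $P$ positive and $P1=1$, such that $R_{\lambda}=\lambda(L+\lambda)^{-1}$ satisfies
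\begin{equation}\label{jump}
-Lf(x)\geq\kappa\lambda R_{\lambda}f(x)\quad\text{whenever } f\geq0,\ f(x)=0,\ \lambda>0.
\end{equation}
\end{definition}

For such $L$ we have $Lf(x)\geq0$ at each maximum point $x$ of $f$. By the Neumann series, $R_{\lambda}$ is positive and $R_{\lambda}1=1$. Moreover,
\begin{equation}\label{RL}
R_{\lambda}L=LR_{\lambda}=\lambda(I-R_{\lambda}).
\end{equation}
The class $\mathcal{J}(\kappa)$ is invariant under multiplication by positive numbers.

\begin{lemma}\label{key}
For every $n>0$, the Yosida approximation $L_{n}=A^{\sigma}J_{n}=n(I-J_{n})$ belongs to $\mathcal{J}(\kappa)$ with $\kappa=\cos^{2}(\pi\sigma/2)$.
\end{lemma}
\begin{proof}
Let $R_{\lambda}=\lambda(L_{n}+\lambda)^{-1}$ and $1/\lambda'=1/\lambda+1/n$. The resolvent identity gives
\begin{equation}\label{yosida}
\lambda(I-R_{\lambda})=L_{\lambda'}.
\end{equation}
For $y\geq0$ we have $\kappa(1+y)^{2}\leq|1+e^{i\pi\sigma}y|^{2}\leq(1+y)^{2}$. Since $\lambda'\leq n$, it follows that $k_{n}\geq\kappa k_{\lambda'}$. Hence, if $f\geq0$ and $f(x)=0$, then
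$$
-L_{n}f(x)=\int_{0}^{\infty}k_{n}(s)Q_{s}f(x)ds\geq\kappa\int_{0}^{\infty}k_{\lambda'}(s)Q_{s}f(x)ds=-\kappa L_{\lambda'}f(x).
$$
By \eqref{yosida}, the last term equals $\kappa\lambda R_{\lambda}f(x)$.
\end{proof}

\begin{lemma}[Lower bound at a maximum]\label{lower}
Let $L\in\mathcal{J}(\kappa)$ and $b,z\in C(K)$, with $0<b_{0}\leq b\leq b_{1}$ and $z(x)=\max z>0$. If $R_{\lambda}(bz)(x)\leq b_{0}z(x)/2$ for some $\lambda>0$, then
$$
Lz(x)\geq\frac{\kappa b_{0}}{2b_{1}}\lambda z(x).
$$
\end{lemma}
\begin{proof}
The function $f=z(x)-z\geq0$ satisfies $b_{1}f\geq b_{0}z(x)-bz$. Thus $R_{\lambda}f(x)\geq b_{0}z(x)/(2b_{1})$, and \eqref{jump} applies.
\end{proof}

\subsubsection*{Proof of Theorem \ref{ThLin}}
Put $b=1/a$, $b_{0}=1/a_{1}$, $b_{1}=1/a_{0}$ and $L=L_{n}$. The semigroup $e^{-taL}$ is positive and fixes $1$, so it is contractive. Let $\|f\|\leq1$, $w(t)=e^{-taL}f$ and $z=w'$. Then $bz=-Lw$ and $bz'=-Lz$.

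Suppose that $t|z|$ attains a maximum $M>0$ over $[0,T]\times K$ at $(t,x)$. Changing the sign of $f$ if necessary, we have $z(t,x)=M/t$ and $z'(t,x)\geq-M/t^{2}$. Hence $Lz(t,x)\leq b_{1}M/t^{2}$. By \eqref{RL}, $\|R_{\lambda}(bz)\|\leq2\lambda$, so Lemma \ref{lower} applies with $\lambda=b_{0}M/(4t)$. It gives $Lz(t,x)\geq\kappa b_{0}^{2}M^{2}/(8b_{1}t^{2})$. Therefore
\begin{equation}\label{linest}
\|taLe^{-taL}\|\leq8\kappa^{-1}(a_{1}/a_{0})^{2},\quad t>0.
\end{equation}
By the standard characterization of bounded analytic semigroups, see \cite[Theorem II.4.6]{EN} and its proof, \eqref{linest} yields the asserted resolvent bound for $aL_{n}$, uniformly in $n$.

For $\zeta>0$ write
$$
aA^{\sigma}+\zeta=a\big(I-(1-b/b_{1})J_{\zeta b_{1}}\big)(A^{\sigma}+\zeta b_{1}),
$$
and similarly for $L_{n}$. The middle factor is invertible by the Neumann series. By \eqref{yosida}, $\lambda(L_{n}+\lambda)^{-1}\rightarrow J_{\lambda}$ in norm as $n\rightarrow\infty$. Hence $(aL_{n}+\zeta)^{-1}\rightarrow(aA^{\sigma}+\zeta)^{-1}$ for $\zeta>0$. By Vitali's theorem, these resolvents converge in the whole open sector. The limit satisfies the resolvent identity, so it is the resolvent of $aA^{\sigma}$. The claim follows after decreasing $\theta$ slightly. \hfill$\square$

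\section{A universal modulus of continuity}

Let $N\geq1$. We call an odd increasing homeomorphism $\varphi$ of $\mathbb{R}$, with inverse $\beta$, {\em $N$-admissible} if it is the identity outside $[-1,1]$ and, for all $d\in(0,\frac12]$,
\begin{equation}\label{adm}
|r-s|\leq d^{N}\quad\Longrightarrow\quad|\varphi(r)-\varphi(s)|\leq d\ \text{ and }\ |\beta(r)-\beta(s)|\leq d.
\end{equation}
In particular, $\varphi(r)-\varphi(s)\geq d$ implies $r-s\geq d^{N}$. The function $r^{m}$ on $[-1,1]$, its piecewise linear interpolants at the points $i/n$, $n\in\mathbb{N}$, and their inverses satisfy a common H\"older bound. After extension by the identity, they are therefore $N$-admissible with $N=N(m)$.

In this section $L\in\mathcal{J}(\kappa)$, $\varphi$ is $N$-admissible, and $u\in C^{1}([0,\infty);C(K))$ satisfies
\begin{equation}\label{ODE}
u'+Lw=0,\quad w=\varphi(u),\quad|u|\leq1.
\end{equation}
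By \eqref{RL},
\begin{equation}\label{flux}
R_{\lambda}(u(t)-u(\tau))=\lambda\int_{\tau}^{t}(R_{\lambda}w(s)-w(s))ds.
\end{equation}
For $\psi\in C(K)$ we write
\begin{equation}\label{gj}
g=w-\psi,\quad j=(u-\beta(\psi))_{+},\quad g_{\pm}=\max\{\pm g,0\}.
\end{equation}
Note that $j>0$ exactly where $g>0$.

\begin{lemma}[Absorption]\label{absorb}
For each $x\in K$, each $\lambda>0$ and almost every $t$,
\begin{equation}\label{trunc}
\partial_{t}j+Lg_{+}\leq1_{\{g>0\}}\big(\|L\psi\|-\kappa\lambda R_{\lambda}g_{-}\big).
\end{equation}
Suppose, moreover, that for some numbers $a\geq2b>0$ and $\lambda>0$ we have on $[t_{1},1]\times K$
$$
g\leq1,\quad j\leq b,\quad\text{and}\quad\kappa\lambda R_{\lambda}g_{-}-\|L\psi\|\geq a\ \text{ wherever } g>0.
$$
Then, for $t_{1}\leq t_{2}\leq1$,
\begin{equation}\label{decay}
\int_{t_{2}}^{1}g_{+}dt\leq\exp\Big(-\frac{a(t_{2}-t_{1})}{2b}\Big)\quad\text{on } K.
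\end{equation}
\end{lemma}
\begin{proof}
Where $g>0$ we have $\partial_{t}j=-L\psi-Lg_{+}+Lg_{-}$, and \eqref{jump} applies to $g_{-}$. Where $g\leq0$ we have $Lg_{+}\leq0$, and $\partial_{t}j=0$ whenever this derivative exists. This proves \eqref{trunc}.

Let $\Lambda=a/(2b)$ and $G=\int_{t_{1}}^{1}e^{\Lambda(t-t_{1})}g_{+}dt$. Since $\Lambda j+\frac{a}{2}g_{+}\leq a1_{\{g>0\}}$, inequality \eqref{trunc} gives
$$
\partial_{t}j+\Lambda j+Lg_{+}+\tfrac{a}{2}g_{+}\leq0.
$$
Multiplying by $e^{\Lambda(t-t_{1})}$ and integrating, we get $LG+\frac{a}{2}G\leq b$. Evaluation at a maximum point of $G$ shows that $G\leq2b/a\leq1$, which implies \eqref{decay}.
\end{proof}

Next we pass from integral bounds in time to pointwise bounds. In place of a Sobolev inequality, we use that the absorption rate $a$ becomes large when the integral is small.

\begin{lemma}[De Giorgi iteration]\label{DG}
There is $d_{0}=d_{0}(\kappa,N)\in(0,\frac{1}{16}]$ with the following property. Assume that $\|L\psi\|\leq1$, that $g\leq1$ and $j\leq1$ on $[0,1]\times K$, and that
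$$
\int_{1/2}^{1}g_{+}dt\leq d^{N+4}\quad\text{on } K
$$
for some $d\in(0,d_{0}]$. Then $g\leq6d$ on $[\frac34,1]\times K$.
\end{lemma}
\begin{proof}
Put $d_{i}=2^{-i}d$, $\ell_{0}=0$, $\ell_{i+1}=\ell_{i}+3d_{i}$, $\tau_{0}=\frac12$ and $\tau_{i+1}=\tau_{i}+2d_{i}$. Since $\ell_{i}\leq6d$ and $\tau_{i}\leq\frac34$, it suffices to prove by induction that
\begin{equation}\label{ind}
\int_{\tau_{i}}^{1}(g-\ell_{i})_{+}dt\leq d_{i}^{N+4}\quad\text{on } K.
\end{equation}

Assume \eqref{ind}, and write $\delta=d_{i}$ and $\widetilde{j}=(u-\beta(\psi+\ell_{i}+\delta))_{+}\leq1$. For each $x$, the set of $t\in[\tau_{i},1]$ with $\widetilde{j}(t,x)>0$ has measure at most $\delta^{N+3}$. Let $\tau_{i}\leq\tau\leq\tau_{i}+\delta\leq t\leq1$. Integrating \eqref{trunc}, with $\psi+\ell_{i}+\delta$ in place of $\psi$, we obtain
$$
\widetilde{j}(t)\leq\widetilde{j}(\tau)-LG+\delta^{N+3},\qquad0\leq G:=\int_{\tau}^{t}(g-\ell_{i}-\delta)_{+}ds\leq\delta^{N+4}.
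$$
Apply $R_{\lambda}$ with $\lambda=\delta^{-3}$, use \eqref{RL} and average over $\tau$. This gives
$$
R_{\lambda}\widetilde{j}(t)\leq\delta^{N+2}+\delta^{N+1}+\delta^{N+3}\leq\delta^{N}/2.
$$
Where $g\geq\ell_{i}+2\delta$ we have $\widetilde{j}\geq\delta^{N}$ by \eqref{adm}, and elsewhere $(g-\ell_{i+1})_{-}\geq\delta$. Hence $(g-\ell_{i+1})_{-}\geq\delta-\delta^{1-N}\widetilde{j}$ everywhere, and so
$$
R_{\lambda}(g-\ell_{i+1})_{-}\geq\delta/2\quad\text{on }[\tau_{i}+\delta,1]\times K.
$$
For small $d_{0}$ we can thus apply \eqref{decay} to $\psi+\ell_{i+1}$, with $a=\kappa/(4\delta^{2})$, $b=1$, $t_{1}=\tau_{i}+\delta$ and $t_{2}=\tau_{i+1}$. The resulting bound is $\exp(-\kappa/(8\delta))$. This is at most $(\delta/2)^{N+4}$ if $d_{0}$ is small enough.
\end{proof}

\begin{lemma}[Reduction of oscillation]\label{osc}
There is $c=c(\kappa,N)\in(0,\kappa/256]$ with the following property. For $\omega\in(0,1]$ put
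$$
\varepsilon=(\omega/2)^{N},\quad a=c\,\omega\varepsilon^{2},\quad\eta=a^{2N}/4.
$$
If $|w-\psi_{0}|\leq\omega$ on $[0,1]\times K$ for some $\psi_{0}\in C(K)$ with $\|L\psi_{0}\|\leq\eta$, then there is $\psi_{1}\in C(K)$ such that
$$
\|L\psi_{1}\|\leq2\eta\quad\text{and}\quad|w-\psi_{1}|\leq\omega-\eta\varepsilon/8\ \text{ on }[\tfrac34,1]\times K.
$$
\end{lemma}
\begin{proof}
Let $v=u-\beta(\psi_{0})$, so that $|v|\leq3$. Put $\lambda=\varepsilon/8$, $\chi=R_{\lambda}v(1)$ and $\psi_{1}=\psi_{0}+\eta\chi$. By \eqref{RL}, $\|L\chi\|\leq6\lambda\leq1$, and hence $\|L\psi_{1}\|\leq2\eta$. By \eqref{flux},
\begin{equation}\label{frozen}
\|R_{\lambda}v(t)-\chi\|\leq2\lambda,\quad t\in[0,1].
\end{equation}
Define $g$ and $j$ by \eqref{gj} with $\psi=\psi_{1}+\omega-2\eta\lambda$. Then
\begin{equation}\label{gform}
g=\eta(2\lambda-\chi)-(\psi_{0}+\omega-w).
\end{equation}
Thus $g\leq4\eta=a^{2N}$, and $j\leq a^{2}$ by \eqref{adm}. Furthermore,
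$$
\psi_{0}+\omega-w\geq\frac{\omega}{8}(\varepsilon-v).
$$
Indeed, if $w-\psi_{0}\geq\omega/2$, then $v\geq\varepsilon$. Otherwise the left hand side exceeds $\omega/2$, while $\varepsilon-v\leq4$.

At a point where $g>0$, \eqref{gform} gives $\chi<2\lambda$, so $R_{\lambda}v<\varepsilon/2$ by \eqref{frozen}. At such a point $R_{\lambda}g_{-}\geq-R_{\lambda}g\geq\omega\varepsilon/16-4\eta$, and therefore
$$
\kappa\lambda R_{\lambda}g_{-}-\|L\psi\|\geq\frac{\kappa\omega\varepsilon^{2}}{128}-3\eta\geq a.
$$
By \eqref{decay} with $b=a^{2}$, we get $\int_{1/2}^{1}g_{+}dt\leq\exp(-1/(4a))$. The number $d=\eta\lambda/6$ satisfies $a^{2N+1}\leq d\leq a\leq c$. Hence, for small $c$, we have $d\leq d_{0}$ and $\exp(-1/(4a))\leq d^{N+4}$. Lemma \ref{DG} now yields $g\leq\eta\lambda$, that is $w-\psi_{1}\leq\omega-\eta\lambda$, on $[\frac34,1]\times K$. The lower bound follows by applying this to $-u$ and $-\psi_{0}$, which replaces $\psi_{1}$ by $-\psi_{1}$.
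\end{proof}

\begin{proposition}\label{PropLog}
There are $C,\gamma>0$, depending only on $\kappa$ and $N$, such that every solution of \eqref{ODE} satisfies
$$
\|u(t)-u(\tau)\|+\|w(t)-w(\tau)\|\leq C\Big(1+\log\frac{t}{t-\tau}\Big)^{-\gamma},\quad0\leq\tau<t.
$$
\end{proposition}
\begin{proof}
Let $\omega_{0}=1$ and $\omega_{i+1}=\omega_{i}-\eta_{i}\varepsilon_{i}/8$, where $\varepsilon_{i},\eta_{i}$ correspond to $\omega_{i}$ as in Lemma \ref{osc}. Then $\omega_{i+1}=\omega_{i}(1-c'\omega_{i}^{p})\geq\omega_{i}/2$ for certain $c',p>0$ depending only on $\kappa$ and $N$. Consequently $\omega_{i+1}^{-p}\geq\omega_{i}^{-p}+pc'$, and $\eta_{i+1}\geq2r\eta_{i}$ with $r=2^{-2N(2N+1)-1}$.

Fix $t>0$. We claim that there are $\psi_{i}\in C(K)$ with
$$
|w-\psi_{i}|\leq\omega_{i}\ \text{ on }[t-r^{i}t,t]\times K\quad\text{and}\quad r^{i}t\|L\psi_{i}\|\leq\eta_{i}.
$$
We take $\psi_{0}=0$. For the induction step, rescale $[t-r^{i}t,t]$ to $[0,1]$, which replaces $L$ by $r^{i}tL\in\mathcal{J}(\kappa)$, and apply Lemma \ref{osc}. It follows that
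$$
\|w(t)-w(\tau)\|\leq2(1+pc'i)^{-1/p}\quad\text{if } t-\tau\leq r^{i}t.
$$
This is the estimate for $w$. The one for $u$ follows from \eqref{adm}.
\end{proof}

\section{H\"older continuity of nonnegative solutions}

In this section $L\in\mathcal{J}(\kappa)$, and $u$ solves \eqref{ODE} with $w=u^{m}$ and $0<\inf u\leq u\leq1$. Then $u\in C^{\infty}([0,\infty);C(K))$. No constant will depend on $\inf u$.

We first recall the inequality of B\'enilan and Crandall \cite{BC},
\begin{equation}\label{BC}
u+(m-1)tu'\geq0.
\end{equation}
It holds because the left hand side solves the linear equation $y'+L(mu^{m-1}y)=0$, which preserves positivity. Let $0\leq\tau\leq s\leq t$ and $\xi=(t-\tau)/t$. Integration of \eqref{BC} gives, with $C=C(m)$,
\begin{eqnarray}\label{BC1}
u(\tau)-u(t)\leq C\xi,\quad w(s)\leq Cw(t)&&\text{if } m>1,\\\label{BC2}
u(t)-u(\tau)\leq C\xi,\quad w(s)\leq Cw(\tau)&&\text{if } m<1.
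\end{eqnarray}
Here the bounds for $w$ require $\xi\leq\frac12$.

\begin{proposition}\label{PropHol}
There are $c_{m}\in(0,\frac12]$ and $C=C(m,\kappa)$ such that, with $\alpha=c_{m}\kappa$,
$$
\|u(t)-u(\tau)\|+\|w(t)-w(\tau)\|\leq C\Big(\frac{t-\tau}{t}\Big)^{\alpha},\quad0\leq\tau<t.
$$
\end{proposition}
\begin{proof}
For $m=1$ this follows from \eqref{linest}. In the other cases, $C$ and $C_{1}$ denote constants $\geq1$ that depend only on $m$. The numbers $\Lambda\in(0,1)$ and $\alpha\in(0,\frac12]$ will be chosen in this order.

{\em Case of $m>1$.} Fix $T>0$ and let
$$
\Omega=\sup\Big\{\frac{u(t,x)-u(\tau,x)}{(1-\tau/t)^{\alpha}}\ \Big|\ 0\leq\tau<t\leq T,\ x\in K\Big\}.
$$
By \eqref{BC1} it suffices to show that $\Omega\leq2$. Suppose that $\Omega>2$. The quotient is at most $1$ for $\tau=0$, and it tends to zero uniformly as $t-\tau\rightarrow0$. Hence the supremum is attained at some $(\tau,t,x)$ with $0<\tau<t$. Put
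$$
h=t-\tau,\quad\xi=h/t,\quad\omega=\Omega\xi^{\alpha},\quad a=u(t,x),\quad\varepsilon=\omega/a.
$$
Then $u(\tau,x)=(1-\varepsilon)a$, $0<\omega\leq\varepsilon<1$ and
\begin{equation}\label{xi}
\xi\leq(\omega/2)^{1/\alpha}\leq\alpha\omega.
\end{equation}
Maximality with respect to $\tau$ and $t$ gives
\begin{equation}\label{contact}
u'(\tau,x)=\alpha\omega/h,\qquad u'(t,x)\geq(1-\xi)\alpha\omega/h.
\end{equation}

Let $\vartheta=(1-\varepsilon)^{m-1}$, and define on $K$ the functions
$$
U=\frac{u(t)}{a},\quad V=\frac{u(\tau)}{a},\quad Z=\frac{U-V}{\varepsilon},\quad D=\frac{V^{m}-\vartheta U^{m}}{\varepsilon}+\vartheta.
$$
Maximality with respect to $x$ means that $Z\leq1$. By convexity, $U^{m}\leq(V+\varepsilon)^{m}\leq V^{m}/\vartheta+\varepsilon$. Hence $D\geq0$, and clearly $D(x)=0$. By the equation, \eqref{contact} and $\xi\leq\varepsilon$,
$$
-\varepsilon a^{m}LD(x)=u'(\tau,x)-\vartheta u'(t,x)\leq\frac{\alpha\omega}{h}\big(1-(1-\varepsilon)^{m}\big)\leq\frac{m\alpha\omega\varepsilon}{h}.
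$$
Choose $\lambda=\Lambda\omega/(ha^{m})$ and write $Ef=R_{\lambda}f(x)$. Then \eqref{jump} gives
\begin{equation}\label{E1}
ED\leq\frac{m\alpha}{\kappa\Lambda}.
\end{equation}
By \eqref{flux} and \eqref{BC1}, we have $\omega EZ\leq Ch\lambda Ew(t)=C\Lambda\omega E(U^{m})$. By \eqref{BC1} and \eqref{xi}, we also have $Z\geq-C\xi/\omega\geq-C\alpha$. Therefore
\begin{equation}\label{E2}
E(Z_{+})\leq C\Lambda E(U^{m})+C\alpha.
\end{equation}
Finally, \eqref{RL} and \eqref{BC} give $\lambda a^{m}(1-E(U^{m}))=E(Lw(t))\leq C/t$. By \eqref{xi}, this implies
\begin{equation}\label{E3}
E(U^{m})\geq1-C\alpha/\Lambda.
\end{equation}

We claim that
\begin{equation}\label{elem}
U^{m}\leq C(Z_{+}+D)\quad\text{on } K.
\end{equation}
Let $c=\min\{1,m-1\}$. We have $1-\vartheta\geq c\varepsilon$ and, by convexity, $V^{m}\geq U^{m}-m\varepsilon U^{m-1}Z$. So $D\geq cU^{m}-mU^{m-1}Z$. Where $Z\leq cU/(2m)$, this gives $U^{m}\leq2D/c$. Elsewhere $0<Z\leq1$ and $U^{m}\leq(2m/c)^{m}Z$. This proves \eqref{elem}.

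Applying $E$ to \eqref{elem} and using \eqref{E1} and \eqref{E2}, we get
$$
E(U^{m})\leq C_{1}\Lambda E(U^{m})+\frac{C\alpha}{\kappa\Lambda}.
$$
Take $\Lambda=1/(2C_{1})$. Together with \eqref{E3}, this yields $1\leq C\alpha/\kappa$. That is false for $\alpha=c_{m}\kappa$ with $c_{m}$ small.

{\em Case of $m<1$.} Let $p=1/m$, $\alpha\leq1/(2p)$ and
$$
\Omega=\sup\Big\{\frac{w(\tau,x)-w(t,x)}{\sqrt{w(\tau,x)}\,(1-\tau/t)^{\alpha}}\ \Big|\ 0\leq\tau<t\leq T,\ x\in K\Big\}.
$$
By \eqref{BC} we have $w(t)-w(\tau)\leq C(1-\tau/t)$, and $u=w^{p}$ is a Lipschitz function of $w$. So it again suffices to exclude $\Omega>2$. In that case the supremum is attained at some $(\tau,t,x)$ with $0<\tau<t$. Define $h,\xi,\omega$ as before, and put $a=\sqrt{w(\tau,x)}$ and $\varepsilon=\omega/a$. Then $w(t,x)=(1-\varepsilon)a^{2}$, $0<\omega\leq\varepsilon<1$ and
\begin{equation}\label{xi2}
\xi\leq(\omega/2)^{1/\alpha}\leq\alpha\omega^{2p}\leq\alpha\varepsilon a^{2p}.
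\end{equation}
Maximality with respect to $\tau$ and $t$ now gives
$$
(1-\varepsilon/2)w'(\tau,x)=-\alpha\omega a/h,\qquad w'(t,x)\leq-(1-\xi)\alpha\omega a/h.
$$
Let
$$
U=\frac{\sqrt{w(\tau)}}{a},\quad Z=\frac{w(\tau)-w(t)}{\omega a},\quad D=\frac{1+U^{2}}{2}-Z,\quad Y=\frac{u(\tau)-u(t)}{\varepsilon a^{2p}}.
$$
Since $Z\leq U$, we have $D\geq0=D(x)$. Moreover, $\omega aD=w(t)-(1-\varepsilon/2)w(\tau)+\omega a/2$. Using $-Lw=pw^{p-1}w'$, we obtain
$$
-LD(x)\leq\frac{p\alpha a^{2p-2}}{h}\big(1-(1-\xi)(1-\varepsilon)^{p-1}\big)\leq\frac{p^{2}\alpha\varepsilon a^{2p-2}}{h}.
$$
Choose $\lambda=\Lambda\varepsilon a^{2p-2}/h$ and write $Ef=R_{\lambda}f(x)$. Then \eqref{jump} gives $ED\leq p^{2}\alpha/(\kappa\Lambda)$. By \eqref{flux} and \eqref{BC2},
$$
EY\leq\frac{\lambda}{\varepsilon a^{2p}}\int_{\tau}^{t}w(s,x)ds\leq C_{1}\Lambda.
$$
Where $D\leq\frac14$ we have $U\geq Z\geq\frac14$, and so $Y\geq U^{2p-2}Z\geq4^{1-2p}$. By \eqref{BC2} and \eqref{xi2}, $Y\geq-C\alpha$ everywhere. Hence $Y\geq4^{1-2p}(1-4D)-C\alpha$ on $K$. Applying $E$, we find
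$$
4^{1-2p}\leq C_{1}\Lambda+\frac{C\alpha}{\kappa\Lambda}.
$$
This is false for $\Lambda=4^{-2p}/C_{1}$ and $\alpha=c_{m}\kappa$ with $c_{m}$ small.
\end{proof}

\section{Analyticity of strictly positive solutions}

Regularity in time controls the distance of $w$ from its resolvent averages. Indeed, \eqref{flux} on the interval $[t,t+1/\lambda]$ gives
\begin{equation}\label{space}
\|w(t)-R_{\lambda}w(t)\|\leq\|u(t+1/\lambda)-u(t)\|+2\sup_{t\leq s\leq t+1/\lambda}\|w(s)-w(t)\|.
\end{equation}
This gain allows us to absorb the quadratic term in the equation for $w'$.

\begin{proposition}\label{PropAn}
Let $u$ be as in Section 4, with $u\geq\rho>0$. There is $C=C(m,\kappa,\rho)$ such that
$$
\|\partial_{t}^{k}u(t)\|+\|\partial_{t}^{k}w(t)\|\leq C^{k}k!\,t^{-k},\quad t>0,\ k\in\mathbb{N}.
$$
\end{proposition}
\begin{proof}
All constants depend only on $m$, $\kappa$ and $\rho$. Let $\beta(w)=w^{1/m}$ and $b=\beta'(w)$. Then $0<b_{0}\leq b\leq b_{1}$, and $|\beta^{(l)}(w)|\leq C_{2}^{l}\,l!$ for $l\geq1$.

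{\em Step 1: the first derivative.} Suppose that $t|w'|$ attains a maximum $M>0$ over $[0,T]\times K$ at $(t,x)$. Let $z=\pm w'$, with the sign chosen so that $z(t,x)=M/t$. Then $z'(t,x)\geq-M/t^{2}$. From $bw''+\beta''(w)(w')^{2}=-Lw'$ we get
$$
Lz(t,x)\leq C(M+M^{2})t^{-2}.
$$
On the other hand, $bw'=-Lw$. So \eqref{RL}, \eqref{space} and Proposition \ref{PropHol} give $\|R_{\lambda}(bz)(t)\|\leq C(\lambda t)^{1-\alpha}/t$ for all $\lambda>0$. Choose $\lambda$ such that this bound equals $b_{0}M/(2t)$. Lemma \ref{lower} yields
$$
Lz(t,x)\geq cM^{1+\frac{1}{1-\alpha}}t^{-2}
$$
with $c>0$. The exponent of $M$ exceeds $2$, and hence $M\leq C_{1}$.

{\em Step 2: higher derivatives.} Write $w_{k}=\partial_{t}^{k}w/k!$ and $u_{k}=\partial_{t}^{k}u/k!$. For $k\geq1$,
\begin{equation}\label{taylor}
u_{k}=-\frac{1}{k}Lw_{k-1}=bw_{k}+F_{k},\quad F_{k}=\sum_{l=2}^{k}\frac{\beta^{(l)}(w)}{l!}\sum_{\substack{k_{1}+\dots+k_{l}=k\\ k_{i}\geq1}}w_{k_{1}}\cdots w_{k_{l}}.
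\end{equation}
Let $B$ be large, $\varepsilon=C_{1}/B$ and $q_{k}(t)=\varepsilon k^{-2}(B/t)^{k}$. We have $\sum_{i=1}^{k-1}i^{-2}(k-i)^{-2}\leq16k^{-2}$. Thus, if $32C_{2}\varepsilon\leq1$ and $\|w_{i}(t)\|\leq q_{i}(t)$ for $1\leq i<k$, then
\begin{equation}\label{Fk}
\|F_{k}(t)\|\leq q_{k}(t)\sum_{l\geq2}C_{2}^{l}(16\varepsilon)^{l-1}\leq C_{3}\varepsilon q_{k}(t),\qquad C_{3}=32C_{2}^{2}.
\end{equation}

We show by induction that $\|w_{k}(t)\|\leq q_{k}(t)$ for all $t>0$. Step 1 is the case $k=1$. Suppose that the claim first fails for some $k\geq2$. Since $q_{k}(t)\rightarrow\infty$ as $t\rightarrow0$, there is a first time $t>0$ with $\|w_{k}(t)\|=q_{k}(t)$. Choose $x$ and $z=\pm w_{k}$ with $z(t,x)=q_{k}(t)$. Then $z'(t,x)\geq-kq_{k}(t)/t$. From now on everything is evaluated at the time $t$.

By \eqref{taylor}, $-Lw_{k}=bw_{k}'+(k+1)F_{k+1}$. The bound \eqref{Fk} applies to $F_{k+1}$, and $(k+1)q_{k+1}\leq Bkq_{k}/t$. Hence
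\begin{equation}\label{upper}
Lz(x)\leq(b_{1}+C_{1}C_{3})kq_{k}/t.
\end{equation}
Also, $bw_{k}=-Lw_{k-1}/k-F_{k}$ and $q_{k-1}\leq4tq_{k}/B$. For $\lambda=b_{0}Bk/(32t)$ and $C_{3}\varepsilon\leq b_{0}/4$, we get
$$
\|R_{\lambda}(bz)\|\leq2\lambda q_{k-1}/k+C_{3}\varepsilon q_{k}\leq b_{0}q_{k}/2.
$$
Lemma \ref{lower} gives $Lz(x)\geq\kappa b_{0}^{2}Bkq_{k}/(64b_{1}t)$. This contradicts \eqref{upper} if $B$ is large, independently of $k$. The bounds for $u_{k}$ follow from \eqref{taylor} and \eqref{Fk}.
\end{proof}

\section{The fractional porous medium equation}

We pass to the limit in the equation $W'=(u_{0}-A^{\sigma}W)^{m}$ for the primitive $W=\int_{0}^{t}u^{m}ds$. Equations of this type obey a maximum principle in the supremum norm, cf.\ \cite{BH}. We need it in the following form.

\begin{lemma}\label{comp}
Let $V\in C^{1}([t_{0},T];C(K))$ take values in $\mathcal{D}(A^{\sigma})$, and let $\eta,c>0$. Assume that $A^{\sigma}V\leq-c$ at all points of $[t_{0},T]\times K$ where $V'\geq\eta$. Then
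$$
\max V(t)\leq\max V(t_{0})+2\eta(t-t_{0}),\quad t\in[t_{0},T].
$$
\end{lemma}
\begin{proof}
For small $h>0$ we have $\|V(t)-V(t-h)-hV'(t)\|\leq\eta h$, uniformly in $t$. Put $f=V(t)$ and $\ell=\max V(t-h)+2\eta h$. Where $f>\ell$ we have $V'(t)\geq\eta$, and so $A^{\sigma}f\leq-c$. Since $f=J_{\lambda}(f+\lambda^{-1}A^{\sigma}f)$,
$$
\max f\leq\max\{\ell+\|A^{\sigma}f\|/\lambda,\ \max f-c/\lambda\}.
$$
Thus $\max f\leq\ell+\|A^{\sigma}f\|/\lambda$ for all $\lambda>0$, that is $\max f\leq\ell$. The claim follows by iteration over a partition of $[t_{0},t]$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{ThMain}}
{\em Uniqueness.} Let $u$ and $\widetilde{u}$ be solutions and $V=\int_{0}^{t}(u^{m}-\widetilde{u}^{m})ds$. For each $\eta>0$ there is $c>0$ such that $V'\geq\eta$ implies $A^{\sigma}V=\widetilde{u}-u\leq-c$. Apply Lemma \ref{comp} and let $\eta,t_{0}\rightarrow0$. We get $V\leq0$, and by symmetry $V=0$.

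{\em Approximation.} If $u$ is a solution, then so is $Mu(M^{m-1}t)$ for each $M>0$. The asserted estimates are invariant under this scaling, so we assume that $\|u_{0}\|=1$. Let $\varphi(r)=r^{m}$ on $[-1,1]$ and consider
\begin{equation}\label{approx}
u_{n}'+L_{n}w_{n}=0,\quad w_{n}=\varphi_{n}(u_{n}),\quad u_{n}(0)=u_{0,n},\qquad n\in\mathbb{N}.
\end{equation}
We use either of two choices.
\begin{itemize}
\item[(a)] $u_{0,n}=u_{0}$, and $\varphi_{n}$ is the piecewise linear interpolant of $\varphi$ at the points $i/n$.
\item[(b)] If $u_{0}\geq0$, then $u_{0,n}=\max\{u_{0},1/n\}$ and $\varphi_{n}=\varphi$.
\end{itemize}
In both cases $\varphi_{n}$ is Lipschitz on $I_{n}=[\min u_{0,n},\max u_{0,n}]$. For small $h>0$, the Euler step
\begin{equation}\label{euler}
v\mapsto v-hn\varphi_{n}(v)+hnJ_{n}\varphi_{n}(v)
\end{equation}
preserves the order of $I_{n}$-valued functions and fixes constants. Hence \eqref{approx} has a global solution with values in $I_{n}$. By Lemma \ref{key} and Proposition \ref{PropLog}, the functions $u_{n}$ and $w_{n}$ are uniformly equicontinuous on $[t_{0},\infty)$ for each $t_{0}>0$.

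{\em Convergence.} Let $W_{n}(t)=J_{n}\int_{0}^{t}w_{n}ds$. Then $\|W_{n}(t)\|\leq t$ and
\begin{equation}\label{Wn}
u_{n}+A^{\sigma}W_{n}=u_{0,n}.
\end{equation}
We have $u_{n}(t+1/n)-u_{n}(t)=n\int_{t}^{t+1/n}(J_{n}w_{n}-w_{n})ds$. By equicontinuity, $J_{n}w_{n}-w_{n}\rightarrow0$ uniformly for $t\geq t_{0}$. Therefore $W_{n}'-\varphi(u_{n})\rightarrow0$ uniformly for $t\geq t_{0}$.

Fix $\eta\in(0,1)$ and let $V=W_{n}-W_{k}$, with $n$ and $k$ large. At a point with $t\geq t_{0}$ and $V'\geq\eta$, we have $\varphi(u_{n})-\varphi(u_{k})\geq\eta/2$. Hence $u_{n}-u_{k}\geq(\eta/2)^{N}$ there, and \eqref{Wn} gives $A^{\sigma}V\leq-\frac12(\eta/2)^{N}$. By Lemma \ref{comp} and symmetry,
$$
\|W_{n}(t)-W_{k}(t)\|\leq2t_{0}+2\eta T,\quad t\in[0,T].
$$
Since $t_{0}$ and $\eta$ are arbitrary, $W_{n}$ converges uniformly on bounded intervals. The derivatives $W_{n}'=J_{n}w_{n}$ are equicontinuous, so they converge uniformly on compact subsets of $(0,\infty)$. The same is then true for $\varphi(u_{n})$ and $u_{n}$. Let $u=\lim u_{n}$. Then $W_{n}(t)\rightarrow\int_{0}^{t}u^{m}ds$, and \eqref{integrated} follows from \eqref{Wn} because $A^{\sigma}$ is closed.

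{\em Estimates.} Part (i) follows from Proposition \ref{PropLog}. Part (ii) follows from Proposition \ref{PropHol} with the choice (b). In part (iii), the choice (b) gives $u_{n}\geq\rho$, so Proposition \ref{PropAn} applies. All derivatives of $u_{n}$ and $w_{n}$ are then locally equicontinuous in $t>0$, and hence converge. This proves \eqref{analytic} and the analyticity of $u$ and $u^{m}$ in $X_{0}$. Differentiating \eqref{integrated} and using closedness, we get $u^{m}(t)\in\mathcal{D}(A^{\sigma})$ and $A^{\sigma}u^{m}=-u'$. Thus $u^{m}=J_{1}(u^{m}-u')$ is analytic with values in $\mathcal{D}(A^{\sigma})$. \hfill$\square$

\medskip
For the rest of the paper we return to the original space $X$, without the additional point.

\subsubsection*{Proof of Corollary \ref{CorSpace}}
Let $w=u^{m}$. Applying $J_{\lambda}$ to \eqref{integrated}, we obtain \eqref{flux} and \eqref{space} with $J_{\lambda}$ in place of $R_{\lambda}$. So $J_{\lambda}w(t)\rightarrow w(t)$ in $X_{0}$ as $\lambda\rightarrow\infty$. By \eqref{kato}, $w(t)$ lies in the closure of $\mathcal{D}(A)$. This proves the first assertion.

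Assume now \eqref{elliptic} and $0\leq u_{0}\leq1$. We may suppose that $\varepsilon=C_{0}\,\mathrm{dist}(x,y)^{\delta}\in(0,1]$. Since $\|(A+1)Q_{s}\|\leq1+2s$, for $\|f\|\leq1$ we have
$$
|Q_{s}f(x)-Q_{s}f(y)|\leq2\min\{1,\varepsilon(1+s)\}\leq2\varepsilon^{\sigma/2}(1+s^{\sigma/2}).
$$
Inserting this into \eqref{kato} gives $|J_{\lambda}f(x)-J_{\lambda}f(y)|\leq C\varepsilon^{\sigma/2}\lambda^{1/2}$ for $\lambda\geq1$. The estimates of Proposition \ref{PropHol} pass to the limit, so \eqref{space} gives $\|w(t)-J_{\lambda}w(t)\|\leq C(\lambda t)^{-\alpha}$. The claim follows by taking $\lambda=\varepsilon^{-\sigma/2}$, since $\alpha\leq\frac12$. \hfill$\square$

\medskip
In the symmetric case, continuity need not be assumed in the definition of a solution. In particular, Theorem \ref{ThMain} applies to the solutions constructed in \cite{RS2}. The argument is that of Brezis and Crandall \cite{BrC}.

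\begin{proposition}\label{weak}
Let $A$ be induced by a symmetric Dirichlet form on a $\sigma$-finite measure space $(X,\mu)$, and let $u_{0}\in L^{1}\cap L^{\infty}$. If $\widetilde{u}\in(L^{1}\cap L^{\infty})((0,T)\times X)$ satisfies \eqref{integrated} for almost every $t\in(0,T)$, then it coincides with the solution $u$ of Theorem \ref{ThMain}.
\end{proposition}
\begin{proof}
The operators $J_{\lambda}$ are symmetric, nonnegative on $L^{2}$ and contractive on $L^{1}$. With the choice (a), the step \eqref{euler} does not increase the $L^{1}$-norm. Hence $\|u(t)\|_{L^{1}}\leq\|u_{0}\|_{L^{1}}$ by Fatou's lemma.

Put $U=u-\widetilde{u}$, $Z=u^{m}-\widetilde{u}^{m}$ and $W=\int_{0}^{t}Zds$, all extended by zero to $t<0$. Then $(A^{\sigma}+\lambda)^{-1}U=J_{\lambda}W-W$. The function $H=\langle(A^{\sigma}+\lambda)^{-1}U,U\rangle\geq0$ therefore satisfies
$$
H(t+h)-H(t)=\big\langle W(t+h)-W(t),(J_{\lambda}-I)(U(t+h)+U(t))\big\rangle.
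$$
Integrate over $t<T-h$, divide by $h$ and let $h\rightarrow0$. This gives $\iint ZU\leq\iint ZJ_{\lambda}U$, with integrals over $(0,T)\times X$. For each $\eta>0$ we have $|Z|\leq\eta+C_{\eta}|U|$, and $|J_{\lambda}U|\leq2\lambda\sup|W|$. Thus
$$
0\leq\iint ZU\leq\big(\eta+2\lambda C_{\eta}\sup|W|\big)\iint|U|.
$$
Letting $\lambda\rightarrow0$ and then $\eta\rightarrow0$, we get $ZU=0$, so $U=0$.
\end{proof}

\begin{remark}\label{local}
The estimates \eqref{logmod}, \eqref{holder} and \eqref{analytic} are all false for $\sigma=1$ and $m\neq1$. Consider the hyperbolic plane with the metric $dx^{2}+e^{2x}dy^{2}$, where $\Delta f=f''+f'$ for $f=f(x)$. Let $\ell$ be the affine function that agrees with $r^{m}$ at $r=\frac12$ and $r=1$, and let $c>0$ be its slope. The problem
$$
(F^{m})'=\ell(F)-F^{m},\quad F(0)=\tfrac34,
$$
has a strictly monotone solution $F:\mathbb{R}\rightarrow(\frac12,1)$, and $u(t,x)=F(x+ct)$ solves $u'=\Delta u^{m}$. The norm $\|u(t+1)-u(t)\|$ is a positive constant, whereas each of the three estimates would force it to tend to zero as $t\rightarrow\infty$.
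\end{remark}

\end{document}
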